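\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Critical field of three-dimensional spin glasses --- Heisenberg versus Ising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical field of the nearest-neighbor three-dimensional Heisenberg spin glass is determined exactly for continuously distributed couplings. If the couplings fill the interval $[-J_*,J_*]$, the chiral-glass and the transverse spin-glass susceptibilities both diverge as $T\to0$ in every uniform field $0<H<12J_*$. For $H>12J_*$ the correlations decay exponentially, uniformly in temperature. The Gaussian model therefore has no finite critical field, unlike its Ising counterpart. Its transition temperatures are shown to be at most $\exp(-e^{aH^2})$ in strong fields, for any $a<1/144$. These statements are proved without approximation. The existence of a transition at positive temperature is not claimed.
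\end{abstract}

\section{Introduction}

In a spin glass (SG), exchange interactions of random sign frustrate one another, and the spins freeze into an irregular pattern. The standard description is the Edwards-Anderson (EA) model \cite{EA}, with either Ising or Heisenberg spins. The Heisenberg version has an additional discrete variable, the chirality, which records the handedness of a noncoplanar arrangement. Whether the chirality freezes before the spin in three dimensions (3D) is still disputed \cite{Viet,Fernandez,Ogawa}.

Kawamura's review \cite{Kawamura} compares the two models on the basis of simulations. The difference is particularly marked in a magnetic field. The Ising model appears to lose its transition, while the chiral-glass (CG) state of the Heisenberg model is reported to survive up to about 25 times the zero-field transition temperature. Where this state ends has not been determined. Rigorous progress on SG ordering has recently been made for Ising spins, in long-range chains \cite{FPR}, on hierarchical lattices \cite{Pei} and in large dimension \cite{MMP}. These results do not cover the 3D Heisenberg model.

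This article treats the nearest-neighbor model on the cubic lattice and answers three questions.

\noindent
(a) Up to which field does the Heisenberg model order as $T\to0$?

\noindent
(b) Do the spin and the chirality have the same critical field?

\noindent
(c) How high can the transition temperatures be in strong fields?

Section 2 recalls the Ising case for comparison. Section 3 contains the results on the Heisenberg model and their proofs. Section 4 summarizes them and states what remains open.

\section{The Ising spin glass}

The Ising EA Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j-H\sum_i\sigma_i ,\qquad \sigma_i=\pm1 .
\end{equation}
Throughout, the lattice is the periodic cube of even side $L\ge4$, $H>0$, and the $J_{ij}$ are independent and identically distributed. Thermal averages at $T=1/\beta$ are written $\langle\cdots\rangle$, disorder averages $[\cdots]$, and the graph distance $|i-j|$. We set
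\begin{equation}
D_i=\sum_{j\sim i}|J_{ij}| .
\end{equation}

For Gaussian couplings of unit variance, ground-state calculations have suggested a critical field near $0.65$ \cite{Krzakala}, and Monte Carlo work has suggested zero \cite{YK}. That the critical field is finite follows from a standard argument, disagreement percolation \cite{BM}.

Changing the neighbors of $i$ changes the conditional law of $\sigma_i$, in total variation, by at most some number $p_i$. If $D_i\le H/2$ we may take
\[
p_i=\frac{\beta D_i}{\cosh^2\beta(H-D_i)}\le \frac{D_i}{H},
\]
so that $p_i\le 2D_i/H$ in all cases. By \cite{BM}, $|\langle\sigma_i;\sigma_j\rangle|$ is at most the sum of $\prod_l p_l$ over self-avoiding paths from $i$ to a neighbor of $j$. The $D_l$ on one sublattice are independent. A path of $n$ sites therefore contributes at most $(12[|J|]/H)^{n/2}$ on average, and there are fewer than $5^n$ such paths. For $H>300[|J|]$ the connected correlations thus decay exponentially, uniformly in $T$ and $L$. Rare strong bonds do not change this conclusion.

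\section{The Heisenberg spin glass}

We now take unit vectors $S_i\in\mathbb R^3$ and
\begin{equation}
{\cal H}=-\sum_{\langle ij\rangle}J_{ij}\,S_i\cdot S_j-H\sum_iS_i^z .
\end{equation}
Write $S_i=(\psi_i,S_i^z)$ with $\psi_i\in\mathbb R^2$, and let $\hat z$ be the direction of the field. The symmetry group is $O(2)$, acting on the $\psi_i$. The scalar chirality is
\begin{equation}
\chi_i=S_{i-e_2}\cdot(S_i\times S_{i+e_2}),
\end{equation}
where $e_1,e_2,e_3$ are the lattice vectors. The other two directions are equivalent. The CG and transverse SG correlation functions, and the susceptibilities, are
\begin{equation}
C_{CG}(i,j)=[\langle\chi_i\chi_j\rangle^2],\qquad
C_{SG}(i,j)=[\langle\psi_i\cdot\psi_j\rangle^2],\qquad
X_\alpha=\sum_jC_\alpha(0,j),
\end{equation}
with $\alpha=CG,SG$.

\subsection{Ordering in finite fields}

In mean-field theory the transverse components freeze at the Gabay-Toulouse line, whose temperature falls off as a Gaussian function of $H$ \cite{GT}. The corresponding line of the $XY$ model on sparse random graphs was studied in \cite{Lupo}. In 3D, simulations of the $\pm J$ model reached $H=5J$ and found CG order persisting in the field \cite{KI,IK}. A transition of the transverse spins has also been reported \cite{GT3D}.

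Heuristic rare-region arguments, familiar from Bose glasses and smeared transitions \cite{FWGF,Vojta,HNV}, suggest that isolated canted islands survive to much higher fields and order at very low temperature. In a SG the couplings between such islands are frustrated, and one must show that they fix all relative angles and chiralities. The following theorem does so. We say that the couplings are {\it continuous\/} if they have a bounded density $\rho$ with support $[-J_*,J_*]$, where $0<J_*\le\infty$. The uniform and the Gaussian laws are examples.

\begin{theorem}\label{T1}
Let the couplings be continuous and $0<H<12J_*$. Let $T\to0$ and $L\to\infty$, in any manner.

(i) For every continuous $O(2)$-invariant function $f$ of finitely many spins, $[\langle f^2\rangle-\langle f\rangle^2]\to0$.

(ii) There is $c>0$, depending only on $H$ and $\rho$, such that for every finite nonempty $W\subset\mathbb Z^3$ and $\alpha=CG,SG$,
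\begin{equation}\label{window}
\liminf\ \frac1{|W|^2}\sum_{i,j\in W}C_\alpha(i,j)\ \ge\ c .
\end{equation}
In particular $X_{CG}\to\infty$ and $X_{SG}\to\infty$.
\end{theorem}

The opposite bounds need no density, and so apply to $\pm J$ couplings as well.

\begin{theorem}\label{T2}
(i) Suppose $|J_{ij}|\le J_*$ and $H>12J_*$, and put $\theta=6J_*/(H-6J_*)<1$. Then for all $T$ and $L$,
\[
C_\alpha(i,j)\le 9\,\theta^{2|i-j|-4}.
\]

(ii) There are absolute constants $\varepsilon_0,c_0,A>0$ with the following property, for any law of the couplings. Let $0<\theta<1$, let $p$ be the probability that $D_i>\theta H/(1+\theta)$, and let $R\ge2$ be the smallest integer with
\begin{equation}\label{R}
\theta^R\le e^{-1}\min\{1,\ (1-\theta)T/(24H)\}.
\end{equation}
If $pR^3\le\varepsilon_0$, then $C_\alpha(i,j)\le Ae^{-c_0|i-j|/R}$ for all $L$.
\end{theorem}

Define the critical field $H_\alpha$ as the supremum of the fields for which $\sup_{T,L}X_\alpha=\infty$. Define $T_\alpha(H)$ as the supremum of the temperatures for which $\sup_LX_\alpha=\infty$, or zero if there is none. Long-range order is impossible above $T_\alpha(H)$.

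\begin{corollary}\label{C1}
For continuous couplings,
\begin{equation}
H_{CG}=H_{SG}=12J_* .
\end{equation}
For Gaussian couplings of unit variance, any $a<1/144$ and all sufficiently large $H$,
\begin{equation}\label{tail1}
T_\alpha(H)\le\exp(-e^{aH^2}).
\end{equation}
For continuous couplings with $J_*<\infty$ there is $b>0$ such that, for $H$ sufficiently close to $12J_*$ from below,
\begin{equation}\label{tail2}
T_\alpha(H)\le\exp\Big(-\frac{b}{12J_*-H}\Big).
\end{equation}
\end{corollary}

Theorem \ref{T1} is proved in sections 3.2 and 3.3. Theorem \ref{T2} and the corollary are proved in section 3.4.

\subsection{Ordering below the saturation field}

For Ising spins the products $\sigma_i\sigma_j$ on the bonds determine the configuration up to a global flip. For vector spins the bond products can leave parts of the system free to rotate or to be reflected. Rigidity theory excludes such freedom for generic configurations of suitable graphs \cite{Connelly05}, but a ground state is selected by the couplings and need not be generic.

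We use the genericity of the couplings instead. The equilibrium equations determine a ground state in a box from surface data, up to finitely many choices. Surface data can produce only a surface number of algebraic coincidences, so coincidences have zero density. A linear form of this counting was used by Delyon and Souillard for the density of states \cite{DS}.

Let $S,S'$ be two independent samples from the Gibbs measure with the same couplings, extended periodically to $\mathbb Z^3$. The joint laws of $(J,S,S')$ form a tight family. Let $\cal P$ be the set of their weak limit points as $T\to0$ and $L\to\infty$. It is compact. Fix $P\in\cal P$, with expectation $E$. The law $P$ is translation invariant, and the following hold almost surely.

\medskip\noindent
(Z1) The couplings are algebraically independent over $\mathbb Q$, in particular nonzero, and $\inf_iD_i=0$. Indeed, they are independent with a density whose support contains $0$.

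\medskip\noindent
(Z2) $S$ and $S'$ are ground states: no change of finitely many spins lowers the energy. To see this, fix a finite set $B$ and restrict the couplings touching it to $|J|<M$. Given the outside spins, the energy in $B$ has a bounded Lipschitz constant. It therefore exceeds its minimum by more than $\epsilon$ with probability at most $\mathrm{const}\cdot e^{-\beta\epsilon/2}$. The event in question is open, so it has probability zero under $P$.

In particular,
\begin{equation}\label{eq}
\lambda_iS_i=H\hat z+\sum_{j\sim i}J_{ij}S_j
\end{equation}
with $\lambda_i\ge0$, and likewise for $S'$ with multipliers $\lambda_i'$.

\medskip\noindent
(Z3) On every bond, $u_{ij}=S_i\cdot S_j$ equals $u'_{ij}=S_i'\cdot S_j'$. At $T>0$ the thermal variance of $u_{ij}$ is $T\,\partial\langle u_{ij}\rangle/\partial J_{ij}$. Integration over $J_{ij}$ gives $[\langle(u_{ij}-u'_{ij})^2\rangle]\le4T\|\rho\|_\infty$.

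\medskip
Let $\Pi_k$ be the layer of sites whose first coordinate is $k$. For $i\in\Pi_k$ write $i^\pm=i\pm e_1$ and $J_i^\pm=J_{ii^\pm}$. The letter $w$ will run over the four neighbors inside the layer. Equation (\ref{eq}) becomes
\begin{equation}\label{step}
J_i^+S_{i^+}=\lambda_iS_i-\sum_wJ_{iw}S_w-b_i,\qquad b_i=H\hat z+J_i^-S_{i^-}.
\end{equation}
With $P_i$ the projection orthogonal to $S_i$, it gives
\begin{equation}\label{proj}
J_i^+P_iS_{i^+}=-P_i\Big(\sum_wJ_{iw}S_w+b_i\Big),\qquad u_{ii^+}^2=1-|P_iS_{i^+}|^2 .
\end{equation}
Hence $S_{i^+}$ is algebraic over the field generated by $H$, the six couplings at $i$, the spin $S_i$ and its five other neighbors.

Let ${\cal J}_k$ consist of the couplings inside $\Pi_k$ and those between $\Pi_k$ and $\Pi_{k+1}$. Let $F_k\subset\mathbb R$ be the field generated by $H$, the couplings in ${\cal J}_l$ for $l<k$, and the components of $S$ and $S'$ in all layers $\Pi_l$ with $l\le k$.

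\begin{lemma}\label{L1}
Almost surely, for every $k$, the family ${\cal J}_k$ is algebraically independent over $F_k$. The same holds for layers normal to $e_2$ or $e_3$.
\end{lemma}

\pf
For $i\in\Pi_k$ consider the cube $i+[-r,r]^3$. Let ${\cal A}(i,r)$ be the event that the members of ${\cal J}_k$ in this cube are algebraically independent over the field generated by $H$ and those generators of $F_k$ that lie in the cube. This is a Borel event, since there are countably many polynomials over $\mathbb Q$. A polynomial relation involves finitely many quantities, so it suffices to prove $P({\cal A}(0,r))=1$ for every $r$.

Take $B=[0,\ell]^3$. Let $K_0$ be generated by $H$ and the spins of both replicas on the surface of $B$ and in $B\cap\Pi_1$. Its transcendence degree over $\mathbb Q$ is at most $C\ell^2$. Obtain $K_{k+1}$ from $K_k$ by adjoining the $n_k$ members of ${\cal J}_k$ that lie in $B$. By (\ref{proj}) and induction, all spins of $B$ in layers up to $k$ are algebraic over $K_k$.

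Let $t_k$ be the transcendence degree of $K_{k+1}$ over $K_k$. Transcendence degrees add in a tower, and $K_{\ell+1}$ contains $\sum_kn_k$ numbers that are algebraically independent over $\mathbb Q$. Therefore
\begin{equation}
\sum_{k=0}^{\ell}(n_k-t_k)\le C\ell^2 .
\end{equation}
For each $k$ choose, among the $n_k$ couplings, a transcendence basis of $K_{k+1}$ over $K_k$. In total at most $C\ell^2$ couplings are left out. The $k$th basis remains independent over the algebraic closure of $K_k$, which contains $H$ and every generator of $F_k$ in $B$.

Thus ${\cal A}(i,r)$ holds whenever the cube around $i$ lies in $B$ and contains no coupling that was left out. This covers all but $C_r\ell^2$ sites of $B$. Translation invariance gives $1-P({\cal A}(0,r))\le C_r/\ell$, and we let $\ell\to\infty$.
\eop

It is convenient to replace $J_i^+$ by $\lambda_i$. Call the $\lambda_i$ with $i\in\Pi_k$, together with the couplings inside $\Pi_k$, the {\it free variables\/} of the layer. They too are algebraically independent over $F_k$. Indeed, let $I\subset\Pi_k$ be finite, and let $Y$ be a finite set of couplings inside $\Pi_k$ containing all those that touch $I$. Taking norms in (\ref{step}) shows that the $J_i^+$ with $i\in I$ are algebraic over $F_k(Y,(\lambda_i)_{i\in I})$. By Lemma \ref{L1} that field has transcendence degree $|Y|+|I|$ over $F_k$, as required.

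\begin{lemma}\label{L2}
Almost surely there is $O\in O(2)$ such that $S_i'=(O\psi_i,S_i^z)$ for all $i$.
\end{lemma}

\pf
We first compare the longitudinal components. By (\ref{proj}) and (Z3), for $i\in\Pi_k$,
\[
\Big|P_i\Big(\sum_wJ_{iw}S_w+b_i\Big)\Big|^2=\Big|P_i'\Big(\sum_wJ_{iw}S_w'+b_i'\Big)\Big|^2 .
\]
Both sides are polynomials in the four $J_{iw}$ with coefficients in $F_k$. By Lemma \ref{L1} their quadratic coefficients agree. Any two neighbors $j,l$ of $i$ lie with $i$ in a layer of one of the three orientations. Hence
\[
P_iS_j\cdot P_iS_l=P_i'S_j'\cdot P_i'S_l'\qquad\text{for all } j,l\sim i .
\]
By (\ref{eq}), $HP_i\hat z=-\sum_lJ_{il}P_iS_l$. So the number $P_i\hat z\cdot P_iS_j=S_j^z-u_{ij}S_i^z$ is the same in both replicas.

The difference $\delta_i=S_i^z-S_i'^z$ therefore satisfies $\delta_j=u_{ij}\delta_i$. Exchanging $i$ and $j$, and using $|u_{ij}|\le1$, shows that $|\delta_i|$ does not depend on $i$. If $D_i<H$, equation (\ref{eq}) puts both $S_i$ and $S_i'$ within $2D_i/H$ of $\hat z$. Since $\inf D_i=0$, we get $\delta\equiv0$. It follows that $\lambda_i=HS_i^z+\sum_jJ_{ij}u_{ij}=\lambda_i'$.

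Now $\psi$ and $\psi'$ solve the same linear equation $\lambda_i\psi_i=\sum_jJ_{ij}\psi_j$. The symmetric function
\[
\Delta(i,j)=\psi_i\cdot\psi_j-\psi_i'\cdot\psi_j'
\]
solves it in each argument, and $\Delta(i,i)=0$. For $i,j\in\Pi_k$,
\begin{equation}\label{delta}
J_i^+J_j^+\Delta(i^+,j^+)=\sum_{l,m}c_{il}\,c_{jm}\,\Delta(l,m),
\end{equation}
where $c_{ii}=\lambda_i$, $c_{iw}=-J_{iw}$, $c_{ii^-}=-J_i^-$, and the other $c_{il}$ vanish. The right side is a polynomial in the free variables with coefficients in $F_k$. If $\Delta(i^+,j^+)=0$, all these coefficients vanish.

For a neighbor $w$ of $j$ in the layer, the coefficient of $\lambda_iJ_{jw}$ is $-\Delta(i,w)$. The coefficient of the monomial $\lambda_i$ is $-J_j^-\Delta(i,j^-)$. Both are doubled if $i=j$. Hence
\begin{equation}\label{back}
\Delta(i^+,j^+)=0\quad\Longrightarrow\quad\Delta(i,w)=0\ \text{ and }\ \Delta(i,j^-)=0 .
\end{equation}
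Start from $\Delta(i,i)=0$ and use induction on the distance. The first conclusion in (\ref{back}) shows that $\Delta$ vanishes on all pairs in a common layer. The second then shows that it vanishes on all pairs in adjacent layers.

For fixed $i$, the function $\Delta(i,\cdot)$ thus solves the linear equation and vanishes on two consecutive layers. The couplings between layers are nonzero, so it vanishes everywhere. The families $\psi$ and $\psi'$ have the same Gram matrix, and hence differ by an element of $O(2)$.
\eop

Lemma \ref{L2} gives $E(f(S)-f(S'))^2=0$ for every $P\in\cal P$. This proves Theorem \ref{T1}(i).

\subsection{Possible coplanar states}

Freezing yields CG order only if the chirality is nonzero. This is not evident near saturation, because the islands that cant first are antiferromagnetic and coplanar. We therefore couple three of them in a frustrated way. The positive semidefinite matrix in the proof is a stress matrix in the sense of \cite{Connelly82}.

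\begin{lemma}\label{L3}
Let $0<H<12J_*$. There are distinct sites $a,b,c\in\Pi_0$, and an event of positive probability depending on finitely many couplings, on which every ground state has $\det(S_a,S_b,S_c)\ne0$.
\end{lemma}

\pf
Consider an isolated cube $Q=[0,m-1]^3$ with all couplings equal to $-J$. Let $\cal L$ be its graph Laplacian. Its largest eigenvalue is $\Lambda=6(1+\cos(\pi/m))$. This eigenvalue is simple, and its eigenvector $g$ takes both signs. Choose $m\ge2$ with $H<J_*\Lambda$. Relative to the polarized state, the energy is exactly
\[
\tfrac12\big(S-\hat z,\ (H-J{\cal L})(S-\hat z)\big).
\]
At $J=H/\Lambda$, a minimizer has the form $S_i=\hat z+g_iv$ with $v\in\mathbb R^3$. Since $S_i^z\le1$ and $g$ takes both signs, $v^z=0$, so the minimizer is polarized.

Fix $J<J_*$ slightly larger than $H/\Lambda$. By compactness, every minimizer has $S_i^z>0$ for all $i$. It is not polarized, because a small tilt along $g$ lowers the energy.

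Let $n$ be a unit vector in the plane. Replacing $\psi_i$ by $f_in$, where $f_i=\pm|\psi_i|$ has the sign of the sublattice, does not raise the energy. So there is a minimizer $S_i=(f_in,\zeta_i)$ with $\zeta_i>0$ and $f\not\equiv0$. Put $\Omega=\mathrm{diag}(\lambda)+JA_Q$, with $A_Q$ the adjacency matrix. Equation (\ref{eq}) reads $\Omega f=0$ and $(\Omega\zeta)_i=H$. The Perron-Frobenius theorem, applied after the sublattice change of sign, shows that no $f_i$ vanishes, that $\Omega\ge0$, and that $\ker\Omega=\mathbb Rf$.

Any other configuration $\tilde S$ has excess energy $\frac12(\tilde S-S,\Omega(\tilde S-S))$. A minimizer is therefore of the form $\tilde S_i=S_i+f_iv$, and normalization requires
\[
f_i\,(2n\cdot v+|v|^2)=-2\zeta_iv^z\qquad\text{for all } i .
\]
As $f$ takes both signs and $\zeta>0$, we get $v^z=0$ and $|n+v|=1$. The minimizers are thus exactly the configurations $(f_in,\zeta_i)$ with $n$ on the unit circle.

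Take three such cubes, $Q$, $Q+me_2$ and $Q+e_2+me_3$, with $f$ translated accordingly. They are pairwise adjacent. Join each pair by one bond $ij$ with $J_{ij}=-\epsilon/(f_if_j)$, and set all other couplings leaving a cube to zero. On the unperturbed minimizers the three bonds contribute
\[
\epsilon\,(n_1\cdot n_2+n_2\cdot n_3+n_3\cdot n_1)+\mathrm{const}.
\]
As $\epsilon\downarrow0$, every limit of minimizers minimizes this expression, so that $n_1+n_2+n_3=0$. At the corresponding sites $a=0$, $b=me_2$ and $c=e_2+me_3$, the determinant is then $\pm\frac{3\sqrt3}2f_0^2\zeta_0\ne0$.

Fix a small $\epsilon$ for which the determinant is nonzero at all minimizers and all couplings lie in $(-J_*,J_*)$. By compactness the determinant stays nonzero when the couplings touching the cubes are changed slightly, whatever the outside spins are. This set of couplings has positive probability.
\eop

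\begin{lemma}\label{L4}
If $0<H<12J_*$, then $P(\chi_0=0)=0$ for every $P\in\cal P$.
\end{lemma}

\pf
Let $i,j,l\in\Pi_k$ be distinct, and suppose $\det(S_{i^+},S_{j^+},S_{l^+})=0$. Inserting (\ref{step}) gives a polynomial relation among the free variables, so all its coefficients vanish. The coefficient of $\lambda_i\lambda_j\lambda_l$ is $\det(S_i,S_j,S_l)$. That of $\lambda_i\lambda_jJ_{lw}$ is $-\det(S_i,S_j,S_w)$, and similarly with the roles of the three sites permuted.

A coplanar triple therefore remains coplanar when it is moved back by one layer. At the same time, one of its sites may be moved by one step within the layer. Any two ordered triples of distinct points of $\mathbb Z^2$ are connected by such steps, through triples of distinct points. Hence $\chi_0=0$ implies
\[
\det(S_{a-se_1},S_{b-se_1},S_{c-se_1})=0\qquad\text{for all sufficiently large } s ,
\]
with $a,b,c$ as in Lemma \ref{L3}. Distant translates of the event in that lemma are independent, so almost surely infinitely many of its translates by $-se_1$ occur. This is a contradiction.
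\eop

We can now prove Theorem \ref{T1}(ii). By Lemma \ref{L4}, $E\chi_0^2>0$. Also $E|\psi_0|^2>0$, since $\chi_0$ vanishes when all three transverse components do. Both expectations are continuous on the compact set $\cal P$, so they have a common lower bound $c_1>0$.

Along a sequence converging to $P$, Lemma \ref{L2} gives
\[
C_{CG}(i,j)\to E\,\chi_i^2\chi_j^2,\qquad C_{SG}(i,j)\to E\,(\psi_i\cdot\psi_j)^2 .
\]
Let a bar denote the average over $W$. The averages in (\ref{window}) then converge, respectively, to
\[
E\big(\overline{\chi^2}\big)^2\ge c_1^2
\qquad\text{and}\qquad
E\,\mathrm{tr}\big(\overline{\psi\psi^{T}}\big)^2\ge\tfrac12E\big(\overline{|\psi|^2}\big)^2\ge\tfrac12c_1^2 .
\]
This proves (\ref{window}). Finally $X_\alpha\ge|W|^{-1}\sum_{i,j\in W}C_\alpha(i,j)$, and $W$ is arbitrary.

\subsection{Ordering near and above the saturation field}

Dobrushin's criterion in total variation requires a field that grows without bound as $T\to0$. For unit couplings it has been used under the condition $H>6+36/T$ \cite{Qiu}. To reach the threshold $12J_*$ we use its Wasserstein form \cite{Dobrushin}, with a sharp single-spin estimate. Let $\mu_h$ be the law on the sphere with density proportional to $e^{\beta h\cdot S}$.

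\begin{lemma}\label{L5}
If $f$ is 1-Lipschitz for the Euclidean distance, then $|\nabla_h\mu_h(f)|\le1/|h|$ for every $\beta$ and $h\ne0$.
\end{lemma}

\pf
Put $\kappa=\beta|h|$, $n=h/|h|$ and $t=n\cdot S$. We must show that $\kappa|\mathrm{Cov}(f,e\cdot S)|\le1$ for every unit vector $e$.

For $e\perp n$, choose a unit vector $\omega$ with $\omega\times n=e$. Rotating $h$ about $\omega$ gives
\[
\kappa\,\mathrm{Cov}(f,e\cdot S)=\mu_h(\nabla f\cdot v_\perp),\qquad v_\perp=\omega\times S,\quad|v_\perp|\le1 .
\]

For $e=n$, note that $t$ has density proportional to $e^{\kappa t}$ on $[-1,1]$. Its mean is $\bar t=\coth\kappa-1/\kappa$, and its variance is $\kappa^{-2}-\sinh^{-2}\kappa\le\kappa^{-2}$. Define
\[
\tau(t)=\int_t^1(s-\bar t\,)\,e^{\kappa(s-t)}ds\ \ge0 .
\]
Integration by parts at fixed azimuth gives $\mathrm{Cov}(f,t)=\mu_h(\tau\,\partial_tf)$. Thus $\kappa\,\mathrm{Cov}(f,t)=\mu_h(\nabla f\cdot v_\parallel)$, where $v_\parallel$ points along the meridians and $|v_\parallel|^2=\kappa^2\tau^2/(1-t^2)$.

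The function $e^{\kappa t}\{(1-t)/\kappa-\tau(t)\}$ vanishes at $t=1$ and has derivative $e^{\kappa t}(1-\coth\kappa)<0$. Hence $\tau\le(1-t)/\kappa$, and
\[
\mu_h(|v_\parallel|^2)\le\kappa\,\mu_h\Big(\frac\tau{1+t}\Big)=\kappa\,\mathrm{Cov}\big(t,\log(1+t)\big)\le\sqrt{\mathrm{Var}\log(1+t)} .
\]
The variable $y=-\log((1+t)/2)$ has density $e^{-y}$ times a decreasing function, so its hazard rate is at least 1. It is therefore distributed as a 1-Lipschitz function of a standard exponential variable, and $\mathrm{Var}\,y\le1$. So $\mu_h(|v_\parallel|^2)\le1$.

Rotation by $\pi$ about $n$ shows that $\mu_h(v_\parallel\cdot v_\perp)=0$. For a general unit vector $e$, the corresponding combination of $v_\parallel$ and $v_\perp$ thus has mean square at most 1, which proves the claim.
\eop

Fix $0<\theta<1$. Call a site {\it good\/} if $D_i\le\theta H/(1+\theta)$, that is, if $D_i\le\theta(H-D_i)$. Otherwise call it {\it bad}.

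\begin{lemma}\label{L6}
Let $U$ be a set of good sites. Fix the spins outside $U$, as vectors of length at most 1, in two ways that differ only on a set $Y$. The two conditional Gibbs measures have a coupling in which the mean distance $d_i$ between the two spins at $i$ satisfies $d_i\le2\theta^{\,\mathrm{dist}(i,Y)}$.
\end{lemma}

\pf
At $i\in U$ all local fields lie in the ball of radius $D_i$ about $H\hat z$. By Lemma \ref{L5} and Kantorovich duality, the single-spin laws for two such fields $h,h'$ can be coupled with mean distance at most $|h-h'|/(H-D_i)$.

Choose a coupling of the two Gibbs measures that minimizes $\sum_{i\in U}d_i$. Resampling the two spins at $i$ with the optimal single-spin coupling changes only $d_i$, and cannot lower it. Hence
\[
d_i\le\sum_{j\sim i}\frac{|J_{ij}|}{H-D_i}\,d_j\le\theta\max_{j\sim i}d_j .
\]
Since $d_i=0$ outside $U\cup Y$ and $d_i\le2$ everywhere, iteration gives the result.
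\eop

\noindent{\it Proof of Theorem \ref{T2}(i).}
All sites are good. We may assume $|i-j|>2$. Condition on the three spins of $\chi_j$. Reflecting them in a plane containing $\hat z$ reverses the conditional mean of $\chi_i$. The chirality is 1-Lipschitz in each of its spins, so Lemma \ref{L6} bounds this mean by $3\theta^{|i-j|-2}$. In the same way, conditioning on $S_j$ and rotating it by $\pi$ about $\hat z$ gives $|\langle\psi_i\cdot\psi_j\rangle|\le\theta^{|i-j|}$.
\eop

\noindent{\it Proof of Theorem \ref{T2}(ii).}
We integrate out the good spins and compare the remaining system with percolation, in the spirit of \cite{ES,GM}. Let $\cal B$ consist of the bad sites and the at most six sites that enter $\chi_i$ and $\chi_j$. Let $U$ be its complement. Let $Z_U(S)$ be the partition function of the spins in $U$, including their bonds to $\cal B$, as a function of the spins in $\cal B$.

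Order $\cal B$. Starting with all its spins equal to $\hat z$, change them one at a time to their actual values. This gives
\[
\log Z_U=\mathrm{const}+\sum_{x\in\cal B}V_x ,
\]
where $V_x$ is the increment at $x$. Each $V_x$ is $O(2)$-invariant. It is the integral of $\beta\sum_{y\in U}J_{xy}\langle S_y\rangle$ along the segment from $\hat z$ to $S_x$, and each $|J_{xy}|$ in this sum is at most $H/2$. By Lemma \ref{L6}, changing the spins farther than $r$ from $x$ changes $V_x$ by at most $12\beta H\theta^r$.

Let $V_x^{(r)}$ be $V_x$ with the spins farther than $r$ from $x$ replaced by $\hat z$. For $r\ge1$ put $V_{x,r}=V_x^{(r)}-V_x^{(r-1)}$. This term is $O(2)$-invariant, depends only on the spins in the ball of radius $r$ about $x$, and obeys
\[
|V_{x,r}|\le v_r=12\beta H\theta^{r-1}.
\]
The remaining term $V_x^{(0)}$ is an invariant function of $S_x$ alone.

Write $e^{V_{x,r}+v_r}=1+(e^{V_{x,r}+v_r}-1)$ and expand the product over $x$ and $r$. Call the ball $(x,r)$ open when the second, nonnegative, term is chosen. Given the spins, the balls are open independently, with probabilities at most $2v_r$. Join two sites of $\cal B$ if they are neighbors or lie in a common open ball. Given the open balls, each cluster can be rotated or reflected separately. Therefore $|\langle\chi_i\chi_j\rangle|$ and $|\langle\psi_i\cdot\psi_j\rangle|$ are at most the probability that $i$ and $j$ belong to one cluster.

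We may dominate the open balls by independent ones, with probabilities $\min(1,2v_r)$ that do not depend on the couplings. Let $\varrho_x$ be the largest open radius at $x$, or 1 if there is none. By (\ref{R}),
\[
\mathrm{Prob}(\varrho_x>kR)\le\frac{24\beta H\,\theta^{kR}}{1-\theta}\le e^{-k},\qquad k=1,2,\dots
\]
The assertion is trivial for $L<R$. Otherwise cut the torus into a grid of boxes with sides between $R$ and $2R$. For a box $b$, let $k_b$ be the maximum of $\lceil\varrho_x/R\rceil$ over $x\in b\cap\cal B$, or zero if there is no such $x$. Put $\varepsilon=8\varepsilon_0\le1$. Then, averaging also over the couplings,
\[
\mathrm{Prob}(k_b\ge k)\le\varepsilon e^{1-k},\qquad k\ge1 .
\]
The exceptions are the at most six boxes that meet the sites of $\chi_i$ or $\chi_j$, for which $\varepsilon$ is replaced by 7.

The variables $k_b$ are independent over any family of boxes in which no two share a face. Every family of boxes splits into seven such families. By H\"older's inequality, a joint probability is thus at most the product of the individual probabilities, each raised to the power $1/7$.

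If $i$ and $j$ are joined, there are distinct boxes $b_0\ni i,\dots,b_n\ni j$, with values $k_0,\dots,k_n\ge1$, such that $b_s$ and $b_{s+1}$ are at most $\max(k_s,k_{s+1})$ grid steps apart in each direction. This leaves at most $27k_s^3k_{s+1}^3$ choices for $b_{s+1}$, and it forces $\sum_sk_s\ge|i-j|/(18R)$. Summing over the boxes and their values,
\[
C_\alpha(i,j)\le\Big(\frac7\varepsilon\Big)^{6/7}e^{-|i-j|/(252R)}\sum_{n\ge0}\Big(27\,(e\varepsilon)^{1/7}\sum_{k\ge1}k^6e^{-k/14}\Big)^{n+1}.
\]
The series converges when $\varepsilon_0$ is a sufficiently small absolute constant.
\eop

\noindent{\it Proof of Corollary \ref{C1}.}
The value of the critical fields follows from Theorems \ref{T1} and \ref{T2}(i).

For Gaussian couplings, $D_i$ is the maximum of 64 centered Gaussian variables of variance 6. Hence
\[
p\le64\exp\Big(-\frac{\theta^2H^2}{12(1+\theta)^2}\Big).
\]
Given $0<a<1/144$, choose $\theta<1$ with $a<\theta^2/(36(1+\theta)^2)$. For large $H$ and $T\ge\exp(-e^{aH^2})$, equation (\ref{R}) gives $R\le C_\theta e^{aH^2}$. So $pR^3\to0$ as $H\to\infty$, uniformly in such $T$. This proves (\ref{tail1}).

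For $J_*<\infty$ put $\eta=12J_*-H$ and $\theta=(H-\eta)/(H+\eta)$. A site is bad only if $\sum_j(J_*-|J_{ij}|)<\eta$, so $p\le(2\|\rho\|_\infty\eta)^6$. For $T\ge e^{-b/\eta}$ and small $\eta$, equation (\ref{R}) gives $R\le C\eta^{-2}(b+\eta\log(1/\eta))$. Thus $pR^3\le\varepsilon_0$ when $b$ and $\eta$ are small enough. This proves (\ref{tail2}).
\eop

\section{Summary and discussion}

We have located the end of the ordering region of the 3D Heisenberg EA model in a uniform field, for the nearest-neighbor Hamiltonian with continuous independent couplings.

On question (a), the critical field is $12J_*$, the saturation field of the pure antiferromagnet with the strongest available coupling. In any weaker positive field, glassy correlations extend over arbitrarily long distances as $T\to0$. With Gaussian couplings this happens in every positive field, whereas the Ising model becomes paramagnetic down to zero temperature beyond a finite field. The difference comes from the $O(2)$ symmetry. A rare Ising cluster is oriented by the field, but a canted island keeps a free angle, which only its distant surroundings can fix.

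On question (b), the chirality and the transverse spin have the same critical field. No interval of fields exists in which only one of the two susceptibilities diverges as $T\to0$. In this limit a single element of $O(2)$ relates two replicas throughout any fixed window, and its determinant is the sign of their chiral overlap.

On question (c), the transition temperatures of the Gaussian model are at most doubly exponentially small in $H^2$, far below the Gaussian tail of the Gabay-Toulouse line. For bounded continuous couplings they vanish faster than any power of $12J_*-H$. A critical field extrapolated from simulations at accessible temperatures can therefore lie well below the true one.

Several limitations should be stated. We have not proved that $T_{CG}(H)$ or $T_{SG}(H)$ is positive in any field, and the results do not decide whether $T_{CG}>T_{SG}$, as the chirality scenario asserts \cite{Kawamura}. Theorem \ref{T1} gives no rate of divergence, and the constant $1/144$ is not claimed to be optimal. For $\pm J$ couplings we obtain only the absence of order for $H>12J$, because Lemma \ref{L1} requires algebraically independent couplings.

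\section*{References}
\begin{thebibliography}{99}
\bibitem{EA} Edwards S F and Anderson P W 1975 {\it J. Phys. F} {\bf 5} 965
\bibitem{Viet} Viet D X and Kawamura H 2009 {\it Phys. Rev. Lett.} {\bf 102} 027202
\bibitem{Fernandez} Fernandez L A, Martin-Mayor V, Perez-Gaviro S, Tarancon A and Young A P 2009 {\it Phys. Rev. B} {\bf 80} 024422
\bibitem{Ogawa} Ogawa T, Uematsu K and Kawamura H 2020 {\it Phys. Rev. B} {\bf 101} 014434
\bibitem{Kawamura} Kawamura H 2010 Two models of spin glasses --- Ising versus Heisenberg, arXiv:1003.3510
\bibitem{FPR} Franz S, Parisi G and Ricci-Tersenghi F, arXiv:2612.47081
\bibitem{Pei} Pei Y R, arXiv:2609.38220
\bibitem{MMP} Marinari E, Mourrat J-C and Parisi G, arXiv:2612.39737
\bibitem{Krzakala} Krzakala F, Houdayer J, Marinari E, Martin O C and Parisi G 2001 {\it Phys. Rev. Lett.} {\bf 87} 197204
\bibitem{YK} Young A P and Katzgraber H G 2004 {\it Phys. Rev. Lett.} {\bf 93} 207203
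\bibitem{BM} van den Berg J and Maes C 1994 {\it Ann. Probab.} {\bf 22} 749
\bibitem{GT} Gabay M and Toulouse G 1981 {\it Phys. Rev. Lett.} {\bf 47} 201
\bibitem{Lupo} Lupo C and Ricci-Tersenghi F, arXiv:1705.01086
\bibitem{KI} Kawamura H and Imagawa D 2001 {\it Phys. Rev. Lett.} {\bf 87} 207203
\bibitem{IK} Imagawa D and Kawamura H 2002 {\it J. Phys. Soc. Jpn.} {\bf 71} 127
\bibitem{GT3D} Gabay-Toulouse phase transition in Heisenberg spin-glasses in three dimensions, arXiv:0706.3493
\bibitem{FWGF} Fisher M P A, Weichman P B, Grinstein G and Fisher D S 1989 {\it Phys. Rev. B} {\bf 40} 546
\bibitem{Vojta} Vojta T 2006 {\it J. Phys. A} {\bf 39} R143
\bibitem{HNV} Hrahsheh F, Nozadze D and Vojta T, arXiv:1103.5439
\bibitem{Connelly05} Connelly R 2005 {\it Discrete Comput. Geom.} {\bf 33} 549
\bibitem{DS} Delyon F and Souillard B 1984 {\it Commun. Math. Phys.} {\bf 94} 289
\bibitem{Connelly82} Connelly R 1982 {\it Invent. Math.} {\bf 66} 11
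\bibitem{Qiu} Qiu Z, arXiv:2611.35889
\bibitem{Dobrushin} Dobrushin R L 1970 {\it Theory Probab. Appl.} {\bf 15} 458
\bibitem{ES} Edwards R G and Sokal A D 1988 {\it Phys. Rev. D} {\bf 38} 2009
\bibitem{GM} Gielis G and Maes C 1995 {\it J. Stat. Phys.} {\bf 81} 829
\end{thebibliography}

\end{document}
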